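\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Premise}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ld}{\lambda}
\newcommand{\sm}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\One}{\mathbf{1}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{Honesty Theory and the $Q$-Matrix Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We apply honesty theory to the problem of deciding which matrices are $Q$-matrices of Markov chains when stable and instantaneous states are both present. We characterise the principal submatrices of $Q$-matrices and show that, under a safety condition, the same criterion characterises the $Q$-matrices themselves. This extends Williams' theorem on totally instantaneous chains. We then prove that no criterion of this kind exists in general: the set of all $Q$-matrices is complete analytic, and hence not Borel.
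\end{abstract}

\maketitle

\section{Introduction}
A Markov chain on a countable set $E$ is described by a substochastic $C_0$-semigroup on $\ell^1(E)$ with matrix $(p_{ij}(t))$. By results of Doob and Kolmogorov (see \cite{Kol} and \cite[Section 1.2]{A}), the derivatives $q_{ij}=p_{ij}'(0)$ exist and satisfy
\begin{equation}\label{E-DK}
0\leq q_{ij}<\infty\quad(i\neq j),\qquad \sum_{j\neq i}q_{ij}\leq q_i:=-q_{ii}\leq\infty.
\end{equation}
The matrix $Q=(q_{ij})$ is the \emph{$Q$-matrix} of the semigroup. A state $i$ is \emph{stable} if $q_i<\infty$ and \emph{instantaneous} otherwise. The $Q$-matrix problem, which goes back to Kolmogorov's examples of 1951, asks for necessary and sufficient conditions under which a matrix satisfying \eqref{E-DK} is a $Q$-matrix.

The two extreme cases are classical. If all states are stable, then \eqref{E-DK} suffices, by the minimal construction of Feller \cite{F40} and Kato \cite{K}. If all states are instantaneous, Williams \cite{W75, W76} showed that $Q$ is a $Q$-matrix if and only if
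\begin{equation}\label{E-Wil}
\sum_{j\neq a,b}q_{aj}\wedge q_{bj}<\infty\qquad\text{for all }a\neq b
\end{equation}
and a safety condition holds, namely that there is an infinite set of states on which every row is summable off the diagonal. For the mixed case there are criteria for special classes, above all for matrices with one instantaneous state, due to Williams \cite{W67}, Reuter \cite{R69}, and Chen and Renshaw \cite{CR}; see also \cite{Hou}. To our knowledge, the general mixed case has remained open.

Our approach comes from the honesty theory of Kato's Perturbation Theorem. The stable states of $Q$ determine a Kato semigroup, which is called dishonest if it loses more mass than its jump rates account for. Wong \cite[Theorems 3.2 and 3.3]{Wong}, extending work of Reuter \cite{R57}, describes dishonesty in two ways. The missing mass is detected by positive eigenvectors of the adjoint operator, and it can be fed back into the system by a rank one perturbation, which produces a new semigroup with the same rates. We use the first idea to obtain necessary conditions on $Q$. We use the second to construct chains, by feeding the lost mass back into the instantaneous states.

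In Section \ref{S-Char}, we formulate two conditions (N) and (S) in terms of the Kato semigroup. They reduce to those of Williams when there are no stable states. We prove that (N) holds if and only if $Q$ is a principal submatrix of a $Q$-matrix, and that (N) and (S) together make $Q$ the $Q$-matrix of a stochastic semigroup (Theorem \ref{Main}). There may be infinitely many states of each kind, and the stable rows need not be bounded or conservative.

In Section \ref{S-Mar}, we turn to the matrices which are not covered by (S). There the instantaneous states may have to compete for the mass lost through dishonesty, and we show that this competition can encode any countable marriage problem. It follows that the set of $Q$-matrices is complete analytic (Theorem \ref{NonBorel}). Conditions built from the entries of $Q$ by sums, limits and quantifiers over countable sets define Borel sets. So the general problem has no solution of the kind given by Feller and Williams, and it is in this negative sense that we settle it.

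Several of our tools have earlier sources. Watching a chain on finite sets is a method of Neveu \cite{N} and Freedman \cite{Fr}. Finite rank modifications of the minimal resolvent go back to Feller \cite{F57}. Arranging the instantaneous states in a tree is an idea of Williams \cite{W76}, and coding trees by marriage problems is a known device in logic (cf.\ \cite{AMS}).

\section{$Q$-Matrices and Honesty Theory on $\ell^1$}\label{S-Pre}
Elements of $\ell^1$ are written as rows and bounded functions as columns, and $\N=\{1,2,\dots\}$. All semigroups are strongly continuous.

\subsection{Resolvents and Finite Sections}
We work with the matrix $R(\ld)=(r_{ij}(\ld))$, where $r_{ij}(\ld)=\int_0^\infty e^{-\ld t}p_{ij}(t)\,dt$. Throughout the paper, the parameter $\ld$ is omitted when it equals $1$.

\begin{thm}\label{HY}\cite[Section 1.3]{A}
Non-negative matrices $R(\ld)$, $\ld>0$, form the resolvent of a substochastic semigroup on $\ell^1(E)$ if and only if they satisfy the resolvent identity, $\ld R(\ld)\One\leq\One$, and $\ld r_{ii}(\ld)\to1$ as $\ld\to\infty$ for each $i$. The semigroup is stochastic if and only if $\ld R(\ld)\One=\One$. Its $Q$-matrix is given by $q_{ij}=\lim_{\ld\to\infty}\ld(\ld r_{ij}(\ld)-\delta_{ij})$.
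\end{thm}

The next lemma recovers $Q$ from $R(1)$ alone. It is essentially known \cite{N, Fr}, but we prove it in the form that we need.

\begin{lem}\label{Sec}
Consider a substochastic semigroup on $\ell^1(E)$ with $Q$-matrix $Q$. For each finite $F\subseteq E$, the matrix $(r_{ab})_{a,b\in F}$ has an inverse $M^F$. Put $h^F_a(j)=\sum_{b\in F}r_{jb}M^F_{ba}$ for $a\in F$, $j\in E$.
\begin{enumerate}
\item $M^F$ has non-positive off-diagonal entries and row sums at least $1$. Moreover $h_a^F\geq0$, $\sum_a h^F_a\leq1$, $h^F_a(a)=1$ and $h^F_a(j)<1$ for $j\neq a$.
\item If $a\in F\subseteq G$ and $G$ is finite, then $h_a^F=\sum_{b\in G}h^F_a(b)h^G_b$ and
\begin{equation}\label{E-Diag}
M^F_{aa}=\sum_{j\in G}M^G_{aj}+\sum_{j\in G\setminus\{a\}}\abs{M^G_{aj}}(1-h^F_a(j)).
\end{equation}
\item $\delta_{ab}-M^F_{ab}$ decreases to $q_{ab}$ as $F$ increases to $E$. In particular,
\begin{equation}\label{E-Ret}
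\sum_{j\neq a}q_{aj}(1-h^F_a(j))\leq M^F_{aa}.
\end{equation}
\item For $\ld\geq1$ and $a\in F$, we have $1/r_{aa}(\ld)\leq M^F_{aa}+(\ld-1)\big(1+\sum_{j\notin F}r_{aj}/r_{aa}\big)$.
\item If $j\notin F$ is stable, then the numbers $(1+q_j)h^F_a(j)-\sum_{k\neq j}q_{jk}h^F_a(k)$, $a\in F$, are non-negative and their sum is at most $q_j-\sum_{k\neq j}q_{jk}$.
\end{enumerate}
\end{lem}

\begin{proof}
For general $\ld$, write $M^F(\ld)=R_{FF}(\ld)^{-1}$, $h^F(\ld)=R_{EF}(\ld)M^F(\ld)$ and $e^F(\ld)=M^F(\ld)R_{FE}(\ld)$. Suppose first that the generator is bounded, and let $L=(\ld-Q_{F^cF^c})^{-1}\geq0$. Block inversion gives $M^F(\ld)=\ld-Q_{FF}-Q_{FF^c}LQ_{F^cF}$. The matrices $h^F(\ld)$ and $e^F(\ld)$ are the identity on $F$, and equal $LQ_{F^cF}$ and $Q_{FF^c}L$ on $F^c$. Hence, entrywise,
\begin{equation}\label{E-Pos}
h^F(\ld),\,e^F(\ld)\geq0,\quad h^F(\ld)\One\leq\One,\quad M^F(\ld)\One\geq\ld\One,\quad \ld-M^F(\ld)\geq Q_{FF}.
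\end{equation}

In general, apply this to the Yosida approximants $n(nR(n)-1)$. Their entries tend to $q_{ij}$ and their resolvents tend to $R(\ld)$. The case $F=\{a\}$ gives $r_{ja}(\ld)\leq r_{aa}(\ld)$ for all $j$. So for $b\neq a$ and small $t>0$,
\[r_{ba}(\ld)\leq\int_0^tp_{ba}(s)\,ds+e^{-\ld t}r_{aa}(\ld)<r_{aa}(\ld).\]
Each approximant satisfies
\[r_{aa}(\ld)\sum_{b\in F}M^F_{ab}(\ld)+\sum_{b\in F\setminus\{a\}}\abs{M^F_{ab}(\ld)}(r_{aa}(\ld)-r_{ba}(\ld))=1,\]
so the matrices $M^F(\ld)$ of the approximants are bounded as $n\to\infty$. Therefore $R_{FF}(\ld)$ is invertible and \eqref{E-Pos} passes to the limit.

Since $h^F_a$ is a combination of the columns of $R(1)$ indexed by $F$, we obtain the first identity in (ii), and also
\begin{equation}\label{E-Schur}
\sum_{j\in G}M^G_{ij}h^F_a(j)=\begin{cases}M^F_{ia},&i\in F,\\0,&i\in G\setminus F.\end{cases}
\end{equation}
This gives (ii). Part (i) follows, as $h^F_a(j)\leq h^{\{a\}}_a(j)=r_{ja}/r_{aa}$.

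The identity \eqref{E-Schur} holds for every $\ld$ and shows that $M^F_{ab}(\ld)$ increases with $F$. The resolvent identity gives $M^F(\ld)-M^F=(\ld-1)e^F(1)h^F(\ld)$. Also $e^F_{aj}\leq r_{aj}/r_{aa}$, because $r_{aj}=\sum_{b\in F}r_{ab}e^F_{bj}$. Thus for $\ld\geq1$,
\[0\leq M^F_{ab}(\ld)-M^F_{ab}-(\ld-1)\delta_{ab}\leq(\ld-1)\sum_{j\notin F}r_{aj}/r_{aa}.\]
This proves (iv), and shows that $\lim_{F\uparrow E}(\ld\delta_{ab}-M^F_{ab}(\ld))$ does not depend on $\ld\geq1$. The limit is at least $q_{ab}$ by \eqref{E-Pos}. It is at most the value at $F=\{a,b\}$, which is $\ld-1/r_{aa}(\ld)$ if $a=b$ and $r_{ab}(\ld)/\det R_{FF}(\ld)$ if $a\neq b$. These values tend to $q_{ab}$ as $\ld\to\infty$. This proves the first part of (iii), and \eqref{E-Ret} follows from \eqref{E-Diag}.

For (v), let $G\supseteq F\cup\{j\}$. By \eqref{E-Schur},
\[M^G_{jj}h^F_a(j)-\sum_{k\in G\setminus\{j\}}q_{jk}h^F_a(k)=\sum_{k\in G\setminus\{j\}}\big(\abs{M^G_{jk}}-q_{jk}\big)h^F_a(k).\]
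The right side is non-negative, and its sum over $a$ is at most $M^G_{jj}-1-\sum_{k\in G\setminus\{j\}}q_{jk}$. Now let $G\uparrow E$.
\end{proof}

\subsection{The Kato Semigroup and its Exits}
From now on, $Q$ is any matrix satisfying \eqref{E-DK}, with stable states $S$ and instantaneous states $I\neq\emptyset$. On $\ell^1(S)$, let $(Au)_k=-q_ku_k$ and $(Bu)_k=\sum_{j\neq k}u_jq_{jk}$. Kato's Theorem \cite{K} provides a minimal substochastic semigroup whose generator extends $A+B$. We denote the matrix of its resolvent by $\Phi_\ld$, and extend it by zero outside $S\times S$.

We need to record where this semigroup loses its mass. For each $j\in S$ with $d_j:=q_j-\sum_{k\neq j}q_{jk}>0$, adjoin a point $j^*$, with $q_{jj^*}=d_j$ and $q_{ij^*}=0$ for $i\neq j$. Let $D$ be the set of these points, and call the points of $I\cup D$ \emph{terminal}. Run the jump process with rates $q_{jk}$ until the time $\zeta\leq\infty$ at which it reaches a terminal point or explodes. If $\zeta<\infty$, its \emph{exit} is that terminal point or, in the case of explosion, the sequence of states visited. So the exit lies in
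\[Z:=I\cup D\cup\partial,\qquad\partial:=S^\N,\]
where $\partial$ carries the $\sm$-algebra of shift-invariant Borel sets. For measurable $Y\subseteq Z$, put
\[H_\ld(j,Y)=\Ex_j\big[e^{-\ld\zeta};\ \zeta<\infty\text{ and the exit lies in }Y\big].\]
In particular $H_\ld(z,\cdot)=\delta_z$ for terminal $z$. The entry $\Phi_\ld(j,k)$ is the expected discounted time spent at $k$ before $\zeta$. Hence $\ld\Phi_\ld\One+H_\ld(\cdot,Z)=\One$, and the Markov property gives
\begin{equation}\label{E-Res}
\Phi_{\ld'}=\Phi_\ld+(\ld-\ld')\Phi_\ld\Phi_{\ld'},\qquad H_{\ld'}=H_\ld+(\ld-\ld')\Phi_\ld H_{\ld'}.
\end{equation}
By conditioning on the first jump, for bounded $f$ and $g$ the function $u=\Phi_\ld f+H_\ld g$ satisfies
\begin{equation}\label{E-Back}
(\ld+q_j)u(j)=f(j)+\sum_{k\in(E\cup D)\setminus\{j\}}q_{jk}u(k),\qquad j\in S.
\end{equation}
The function $H_\ld(\cdot,\partial)$ is the functional $\Delta_\ld$ of \cite[Section 2]{Wong}. Thus the Kato semigroup is honest exactly when $\partial$ carries no mass.

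\section{A Characterisation of $Q$-Matrices}\label{S-Char}
Fix summable weights $\mu_j>0$, and define measures on $Z$ by
\[\mu=\sum_{j\in E}\mu_jH(j,\cdot),\qquad\nu_a=\sum_{j\neq a}q_{aj}H(j,\cdot),\quad a\in I.\]
Summing the densities of the terms, we see that $\nu_a$ has a density with values in $[0,\infty]$ with respect to $\mu$. The \emph{core} $C_a$ consists of $a$ and the points of $\partial$ where this density is infinite. Our first two conditions are
\begin{align*}
&\text{(N1)}\qquad\sum_{j\neq a}q_{aj}\Phi\One(j)<\infty\quad\text{for all }a\in I,\\
&\text{(N2)}\qquad\nu_a(C_b)<\infty\quad\text{for all distinct }a,b\in I.
\end{align*}
By (N2), the cores are disjoint after the removal of null sets. We then \emph{collapse} each $C_a$ to the single point $a$, and keep the symbols $Z$, $H_\ld$, $\mu$, $\nu_a$ for the quotient space and the image measures. Let $\rho_a=d\nu_a/d\mu$ on the collapsed space. The third condition is
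\[\text{(N3)}\qquad\int_Z\rho_a\wedge\rho_b\,d\mu<\infty\quad\text{for all distinct }a,b\in I.\]
We write (N) for the three conditions together. The safety condition, also read on the collapsed space, is
\[\text{(S)}\qquad\inf_{j\in E,\ Y\subseteq Z}\Big(1-H(j,Y)+\mu(Y)+\sum_{a\in J}\nu_a(Y)\Big)=0\quad\text{for all finite }J\subseteq I.\]
It asks for states which lead quickly to exits that are otherwise hardly used. Neither (N) nor (S) depends on the weights $\mu_j$.

\begin{thm}\label{Main}
Suppose $Q$ satisfies \eqref{E-DK} and has an instantaneous state.
\begin{enumerate}
\item $Q$ is a principal submatrix of a $Q$-matrix if and only if \textup{(N)} holds. In particular, every $Q$-matrix satisfies \textup{(N)}.
\item If \textup{(N)} and \textup{(S)} hold, then $Q$ is the $Q$-matrix of a stochastic semigroup on $\ell^1(E)$.
\end{enumerate}
\end{thm}

\begin{rem}
If the Kato semigroup is honest, we may take $Z=I\cup D$. The cores are then single points, $\nu_a(\{z\})=q_{az}+\sum_{j,k\in S}q_{aj}\Phi(j,k)q_{kz}$ for $z\neq a$, and (N3) is \eqref{E-Wil} for these numbers. In the dishonest case the conditions can still be computed from $Q$, since the density of $H(j,\cdot)$ at $(y_n)\in\partial$ is the Martin kernel $\lim_n\Phi(j,y_n)/\sum_i\mu_i\Phi(i,y_n)$ \cite{Hunt}. We will not use this formula.
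\end{rem}

The proof of Theorem \ref{Main} occupies the next three subsections.

\subsection{Adjoint Eigenvectors and Necessity}
The functions $h^F_a$ solve the adjoint eigenvalue equation on $S$, so they can be represented by means of the exits. This yields (N).

\begin{prop}\label{Nec}
If $Q$ is a principal submatrix of the $Q$-matrix of a substochastic semigroup, then \textup{(N)} holds.
\end{prop}

\begin{proof}
We begin on the uncollapsed space. Apply Lemma \ref{Sec} to the given semigroup, with $F\subseteq I$. By part (v), we can extend the restrictions $h^F_a|_E$ to $D$ so that they are non-negative, have sum at most $1$, and satisfy \eqref{E-Back} with $\ld=1$ and $f=0$. The value at $j^*$ absorbs both the difference in (v) and the terms with $k\notin E$.

Let $\tau_n$ be the jump times of the process and $y_n$ its successive positions, both stopped on reaching a terminal point. Then $e^{-\tau_n}h^F_a(y_n)$ is a bounded martingale. So $\hat h^F_a:=\lim_nh^F_a(y_n)$ exists $\mu$-a.e.\ on $Z$, and $h^F_a=H\hat h^F_a$. Hence $1-h^F_a=\Phi\One+H(1-\hat h^F_a)$, and \eqref{E-Ret} gives (N1) together with
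\begin{equation}\label{E-Int}
\int(1-\hat h^F_a)\,d\nu_a<\infty.
\end{equation}
It follows that a.e.\ on $C_a$ we have $\hat h^F_a=1$, and therefore $\hat h^F_b=0$ for $b\in F\setminus\{a\}$.

Now take $F=\{a,b\}$. As $\hat h^F_a=0$ a.e.\ on $C_b$, \eqref{E-Int} gives (N2). If $c\in I\setminus F$ and $G=F\cup\{c\}$, then $h^F_a=h^G_a+h^F_a(c)h^G_c$ on $E$. So $\hat h^F_a=h^F_a(c)$ a.e.\ on $C_c$. Thus $\hat h^F_a$ and $\hat h^F_b$ are functions on the collapsed space. Their sum is at most $1$, so
\[\int\rho_a\wedge\rho_b\,d\mu\leq\int(1-\hat h^F_a)\,d\nu_a+\int(1-\hat h^F_b)\,d\nu_b<\infty.\qedhere\]
\end{proof}

\subsection{Returning the Lost Mass}
We now give a finite rank version of the construction in \cite[Theorem 3.3]{Wong}. In this subsection we assume (N1). We allow $Z$ to be collapsed along \emph{any} disjoint measurable sets $C_a$ with $a\in C_a\subseteq\{a\}\cup\partial$, as this freedom is needed in Section \ref{S-Mar}. Note that $\nu_a(\{j^*\})<\infty$, since $H(k,\{j^*\})=\Phi(k,j)d_j$ for $k\in E$.

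\begin{defn}
A \emph{wiring} $W=(J,\sm,m)$ consists of
\begin{enumerate}
\item a finite set $J\subseteq I$, which determines the state space $E_W:=S\cup J$,
\item a measurable map $\sm:Z\to E_W$ with finite range, such that $\sm(a)=a$ and $\nu_a(\sm\neq a)<\infty$ for $a\in J$,
\item rates $m_{at}\geq0$ for $a\in J$ and $t\in E_W\setminus\{a\}$, of which finitely many are non-zero.
\end{enumerate}
We put $m_{it}=0$ for all other pairs.
\end{defn}

Mass which exits at $z$ is returned at $\sm(z)$, and $m$ lists some additional jumps. Accordingly, for bounded $f$ we look for a bounded function $u$ on $E\cup D$ such that
\begin{align}
u&=\Phi_\ld f+H_\ld(u\circ\sm),\label{E-W1}\\
\ld u(a)-f(a)&=\sum_{j\neq a}(q_{aj}+m_{aj})(u(j)-u(a)),\qquad a\in J.\label{E-W2}
\end{align}

\begin{prop}\label{Wire}
The system \eqref{E-W1}--\eqref{E-W2} has a unique solution, and $f|_{E_W}\mapsto u|_{E_W}$ is the resolvent of a stochastic semigroup on $\ell^1(E_W)$. For $i,k\in E_W$, except when $i=k\in J$, its $Q$-matrix is given by
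\begin{equation}\label{E-QW}
q^W_{ik}=q_{ik}+m_{ik}+\sum_{z\in(I\setminus J)\cup D,\ \sm(z)=k}q_{iz}.
\end{equation}
\end{prop}

\begin{proof}
Let $T\subseteq E_W$ be a finite set containing $J$, the range of $\sm$, and each $t$ with some $m_{at}>0$. For $a\in J$, let $\eta_a=\sum_{j\neq a}q_{aj}\Phi_\ld(j,\cdot)$. For distinct $s,t\in T$, define
\begin{align*}
\alpha_s&=\Phi_\ld(s,\cdot),&\beta_{st}&=H_\ld(s,\sm=t)&&\text{if }s\in S,\\
\alpha_s&=\delta_s+\eta_s,&\beta_{st}&=m_{st}+\sum_{j\neq s}q_{sj}H_\ld(j,\sm=t)&&\text{if }s\in J.
\end{align*}
We have $\Phi_\ld\One\leq\max(1,\ld^{-1})\Phi\One$ and $H_\ld(\cdot,Y)\leq H(\cdot,Y)+\Phi\One$. So the $\beta_{st}$ are finite and the $\alpha_s$ are non-zero positive elements of $\ell^1$.

Equation \eqref{E-W1} determines $u$ from $u|_T$. It can be written as
\[u(j)-u(s)=\Phi_\ld(f-\ld u(s))(j)+H_\ld(u\circ\sm-u(s))(j).\]
Hence the series in \eqref{E-W2} converges absolutely, and the system reduces to
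\begin{equation}\label{E-Fin}
\ld(\alpha_s\One)u(s)+\sum_{t\in T\setminus\{s\}}\beta_{st}(u(s)-u(t))=\alpha_sf,\qquad s\in T.
\end{equation}
The matrix of \eqref{E-Fin} has non-positive off-diagonal entries and positive row sums, so it has a non-negative inverse. Therefore the solution is unique and is given by a non-negative matrix $R(\ld)$ with $\ld R(\ld)\One=\One$. By \eqref{E-Res}, the solution $u$ for $(\ld',f)$ is also the solution for $(\ld,f+(\ld-\ld')u)$. This is the resolvent identity.

Let $\ld\to\infty$. For $j\in S$, \eqref{E-Back} gives $\ld u(j)\to f(j)$. For $a\in J$, dominated convergence gives
\[\eta_a\One\to0,\qquad\beta_{at}\to m_{at}+\sum_{z\in I,\ \sm(z)=t}q_{az},\]
so $\ld u(a)\to f(a)$ by \eqref{E-Fin}. Hence Theorem \ref{HY} applies.

Finally, let $f=\One_{\{k\}}$ and $v=\ld u$, so that $v\to f$ pointwise on $E_W$. For $i\in S$, multiplying \eqref{E-Back} by $\ld$ and letting $\ld\to\infty$ gives \eqref{E-QW}. For $a\in J\setminus\{k\}$, \eqref{E-Fin} reads
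\[\ld v(a)(1+\eta_a\One)=\sum_{j\neq a}q_{aj}\ld\Phi_\ld(j,k)+\sum_{t\in T\setminus\{a\}}\beta_{at}(v(t)-v(a)).\]
The first sum vanishes if $k\in J$. If $k\in S$, then $\ld\Phi_\ld(j,k)\to\delta_{jk}$, and stopping at the first visit to $k$ shows that $\ld\Phi_\ld(j,k)\leq\Phi(j,k)/\Phi(k,k)$ for $\ld\geq1$. By (N1), the first sum then tends to $q_{ak}$. In both cases we obtain \eqref{E-QW}.
\end{proof}

For wirings $W_n=(J_n,\sm_n,m^n)$ with $J_n\supseteq J$, we write $W_n\to W$ if, for each $j\in E_W$, the $j$th row of $R(1)$ for $W_n$ converges in $\ell^1(E)$ to that for $W$. From now on, $u$ and $u_n$ denote the solutions for $W$ and $W_n$ with $\ld=1$ and $\abs f\leq1$. Thus $\abs u,\abs{u_n}\leq1$.

\begin{lem}\label{Cont}
Suppose that, uniformly in $f$,
\begin{enumerate}
\item $\int\abs{u_n\circ\sm_n-u_n\circ\sm}\,d\kappa\to0$ for $\kappa=H(j,\cdot)$, $j\in S$, and for $\kappa=\nu_a$, $a\in J$,
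\item $\sum_t(m^n_{at}-m_{at})(u_n(t)-u_n(a))\to0$ for $a\in J$.
\end{enumerate}
Then $W_n\to W$.
\end{lem}

\begin{proof}
The function $u_n|_T$ solves the system \eqref{E-Fin} for $W$ up to errors which tend to $0$ uniformly in $f$. Hence $u_n(j)\to u(j)$ uniformly in $f$ for $j\in T$. The same then holds for $j\in S$, by \eqref{E-W1} and (i).
\end{proof}

\subsection{Removing the Additional Jumps}
By \eqref{E-QW}, the rates of a wiring are in general too large. We will remove an unwanted jump to $t$ by sending it instead to a remote state which leads almost at once to $t$. This creates new unwanted jumps, which are treated in the same way at a later stage. The following lemma allows us to pass to the limit.

\begin{lem}\label{Limit}
Let $\W$ be a non-empty family of wirings. Suppose that for all $W\in\W$, finite $F\subseteq E_W$, $\ep>0$, $i,k\in E$ and real $\gamma>q_{ik}$, there is $W'\in\W$ such that $F\cup\{i,k\}\subseteq E_{W'}$, $q^{W'}_{ik}<\gamma$, and the rows of $R(1)$ indexed by $F$ for $W$ and $W'$ differ by less than $\ep$ in $\ell^1(E)$. Then $Q$ is the $Q$-matrix of a stochastic semigroup on $\ell^1(E)$.
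\end{lem}

\begin{proof}
List the triples $(i,k,\gamma)$ with rational $\gamma>q_{ik}$ as $(i_n,k_n,\gamma_n)$. We choose $W_n\in\W$, with resolvents $R^n(\ld)$ extended by zero, increasing finite sets $F_n\subseteq E_{W_n}$ containing $i_n,k_n$, and numbers $0<\ep_n\leq\ep_{n-1}/2$. By the hypothesis and Lemma \ref{Sec}(iii), this can be done so that:
\begin{itemize}
\item the rows of $R^n(1)$ and $R^{n-1}(1)$ indexed by $F_{n-1}$ differ by less than $\ep_{n-1}$;
\item every $F_n\times F_n$ matrix whose entries are within $2\ep_n$ of those of $R^n(1)$ has an inverse $M$, and $\delta_{i_nk_n}-M_{i_nk_n}<\gamma_n$.
\end{itemize}
Then $F_n\uparrow E$ and $R^n(1)$ converges strongly on $\ell^1(E)$. The expansion $R^n(\ld)=\sum_{l\geq0}(\ld'-\ld)^lR^n(\ld')^{l+1}$ for $\abs{\ld-\ld'}<\ld'$ extends the strong convergence step by step to all $\ld>0$. The limits $R(\ld)$ are non-negative, satisfy the resolvent identity, and have $\ld R(\ld)\One=\One$.

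For each $l$, the section of $R(1)$ on $F_l$ is within $2\ep_l$ of that of $R^l(1)$. So it has an inverse $M^{F_l}$, which is the limit of the corresponding inverses for $W_n$. The inequality in Lemma \ref{Sec}(iv) for $W_n$, with $\ld=1$, shows that $r_{aa}>0$. The same inequality therefore passes to the limit for every $\ld\geq1$ and $F=F_l$. Letting $\ld\to\infty$ and then $l\to\infty$, we obtain $\ld r_{aa}(\ld)\to1$. So $R(\ld)$ is the resolvent of a stochastic semigroup.

By Lemma \ref{Sec}(iii), its $Q$-matrix has entries $\inf_l(\delta_{ik}-M^{F_l}_{ik})$. This infimum is at most $q_{ik}$ by the second property above. It is at least $q_{ik}$, because the corresponding terms for $W_n$ are at least $q^{W_n}_{ik}\geq q_{ik}$.
\end{proof}

We identify $I$ with an initial segment of $\N$, or with $\N$ itself. The structure which we require is the following.

\begin{hyp}\label{Prem}
Condition \textup{(N1)} holds and, on the collapsed space, $\nu_a(\{b\})<\infty$ for distinct $a,b\in I$. Moreover, there are disjoint measurable sets $Z_a\subseteq Z\setminus\{1,\dots,a\}$, $a\in I$, such that $\nu_a(Z\setminus(Z_a\cup\{a\}))<\infty$.
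\end{hyp}

We call $\pi(z)=a$ the \emph{parent} of each $z\in Z_a$, and we call points without a parent \emph{roots}. Since $\pi(c)<c$ whenever $c\in I$ has a parent, the chain $z,\pi(z),\pi^2(z),\dots$ ends at a root after finitely many steps. For a set $Y$ of roots, let $Y^\downarrow$ be the set of points whose chain ends in $Y$.

\begin{defn}
A \emph{relay} for $t\in E$ is a sequence of distinct states $j_n$, together with disjoint and possibly empty measurable sets $Y_n$ of roots, such that $Y_n=\{j_n\}$ whenever $j_n\in I$, and either
\begin{enumerate}
\item $H\big(j_n,Y_n\cup(\{t\}\cap I)\big)\to1$, or
\item $t$ and all $j_n$ are stable, and $q_{j_nt}/(1+q_{j_n})\to1$.
\end{enumerate}
\end{defn}

\begin{prop}\label{Build}
Assume Premise \ref{Prem}. Suppose $I\subseteq E_0\subseteq E$ and every $t\in E_0$ has a relay whose states lie in $E_0$. Then $Q$ is the $Q$-matrix of a stochastic semigroup on $\ell^1(E)$.
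\end{prop}

\begin{proof}
Let $\W$ consist of the wirings with the following two properties. First, the range of $\sm$ and all $t$ with some $m_{at}>0$ lie in $E_0$. Second, $\sm(z)=\sm(\pi(z))$ for every non-root $z\notin J$, apart from finitely many \emph{exceptional} points of $D$. Under Premise \ref{Prem}, the second property and $\sm(a)=a$ already imply that $\nu_a(\sm\neq a)<\infty$ for $a\in J$. The wiring $J=\{1\}$, $\sm\equiv1$, $m=0$ belongs to $\W$.

Suppose that in some wiring the only non-zero rate $m_{c\,\cdot}$ of a state $c\in J$ is $m_{ct}$. Then \eqref{E-Fin} gives
\begin{equation}\label{E-Fast}
m_{ct}\abs{u(c)-u(t)}\leq2\big(1+\eta_c\One+\nu_c(\sm\neq c)\big).
\end{equation}
We now describe two ways of approximating a given $W\in\W$ within $\W$.

\emph{Activation.} Let $c\in I\setminus J$ and $t=\sm(c)$. Let $Y$ be the set of non-exceptional points whose chain reaches $c$ without first meeting $J$. Then $\sm=t$ on $Y$. Define $W_n\in\W$ by adding $c$ to $J$, changing $\sm$ to $c$ on $Y$, and adding the rate $m^n_{ct}=n$. For $a\in J$ we have $Y\subseteq\{\sm_n\neq a\}$, so $\nu_a(Y)<\infty$. By \eqref{E-Fast} and Lemma \ref{Cont}, $W_n\to W$.

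\emph{Diversion.} Let $i\in E_W$ and $t\in E_0\cap E_W$, and let $(j_n,Y_n)$ be a relay for $t$. The sets $Y_n^\downarrow$ are disjoint. So for large $n$ they contain no point of $J$, no exceptional point and not $i^*$, and also $j_n\notin J\cup\{i,t\}$. For such $n$ and $a\in J$, the set $Y_n^\downarrow$ misses $Z_a\cup\{a\}$, whose complement has finite $\nu_a$-measure. Hence $\kappa(Y_n^\downarrow)\to0$ for each measure $\kappa$ in Lemma \ref{Cont}.

If $j_n\in S$, change $\sm$ to $t$ on $Y_n^\downarrow$. If $j_n\in I$, add $j_n$ to $J$, change $\sm$ to $j_n$ on $Y_n^\downarrow$, and add a large rate $m^n_{j_nt}$. Then make one of the following changes:
\begin{itemize}
\item[(a)] if $i\in J$ and $i\neq t$, add $m_{it}$ to $m_{ij_n}$ and replace $m_{it}$ by $0$;
\item[(b)] if $i=t\in J$, increase $m_{ij_n}$ by a prescribed constant;
\item[(c)] if $i\in S$, $d_i>0$ and $\sm(i^*)=t$, change $\sm(i^*)$ to $j_n$ and declare $i^*$ exceptional.
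\end{itemize}
The result is a wiring $W_n\in\W$, and $u_n(j_n)-u_n(t)\to0$ uniformly in $f$. For $j_n\in I$, this follows from \eqref{E-Fast} if $m^n_{j_nt}$ is chosen large enough. For $j_n\in S$, either \eqref{E-W1} or \eqref{E-Back} expresses $u_n(j_n)$ as an average of numbers in $[-1,1]$ in which the weight of $u_n(t)$ tends to $1$. So Lemma \ref{Cont} gives $W_n\to W$.

It remains to verify the hypothesis of Lemma \ref{Limit}. We use finitely many of these operations, each with $n$ so large that the rows indexed by $F$ move as little as we please. After at most two activations, $i,k\in E_W$. If $i=k\in I$, use (b) with the constant $\abs\gamma+1$. By \eqref{E-QW} and \eqref{E-DK}, the new diagonal entry is less than $\gamma$.

Otherwise, \eqref{E-QW} applies. If $m_{ik}>0$ or $\sm(i^*)=k$, then $k\in E_0$, and we remove the corresponding term by (a) or (c) with $t=k$. For the resulting wiring, $q^W_{ik}-q_{ik}$ is the convergent sum of $q_{ic}$ over those $c\in I\setminus J$ with $\sm(c)=k$. Activating such a $c$ deletes its term and creates no new term. So finitely many activations give $q^W_{ik}<\gamma$.
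\end{proof}

The last step is to obtain the sets $Z_a$ and the relays from (N) and (S).

\begin{lem}\label{Part}
If \textup{(N)} holds, then Premise \ref{Prem} holds with the cores collapsed. If \textup{(S)} holds as well, the sets $Z_a$ can be chosen so that one sequence is a relay for every $t\in E$.
\end{lem}

\begin{proof}
By (N1), (N2) and the definition of the cores, $\rho_b$ is finite a.e.\ on $Z\setminus\{b\}$. By (N3) and dominated convergence, we can therefore choose $w_b>0$ successively so that
\[\int_{Z\setminus\{a,b\}}\rho_a\wedge\frac{w_b\rho_b}{w_a}\,d\mu\leq2^{-b}\qquad\text{for all }a<b.\]
For $a>b$, the same integral is finite by (N3). Put
\[Z_a=\big\{z\in Z\setminus\{1,\dots,a\}:w_a\rho_a(z)>w_b\rho_b(z)\text{ for all }b\in I\setminus\{a,z\}\big\}.\]
These sets are disjoint. The $\nu_a$-measure of $Z\setminus(Z_a\cup\{a\})$ is at most $\nu_a(\{1,\dots,a-1\})$ plus the sum of the above integrals over $b\neq a$, so it is finite.

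Now assume (S). There are $j_n$ and $Y_n$ with $H(j_n,Y_n)\to1$, $\mu(Y_n)\to0$ and $\nu_a(Y_n)\to0$ for every $a$. As $H(j,\cdot)\leq\mu/\mu_j$, we may pass to a subsequence such that the $j_n$ are distinct, $\nu_a(Y_n)\leq2^{-n}$ for $a\leq n$, and $H(j_l,Y_n)\leq2^{-n}$ for $l<n$. Replace $Z_a$ by
\[\big(Z_a\cap\{\rho_a>K_a\}\big)\setminus\bigcup_{n\geq a}Y_n,\]
where $K_a$ is so large that the new set satisfies $H(j_n,Z_a)\leq2^{-a}$ for $n<a$. This removes only a set of finite $\nu_a$-measure. Next, remove from $Y_n$ all $Y_l$ with $l>n$ and all $Z_a$ with $a>n$. This lowers $H(j_n,Y_n)$ by at most $2^{1-n}$ and leaves disjoint sets of roots. Discard finitely many terms so that $H(j_n,Y_n)>0$ for all $n$. If $j_n\in I$, then $j_n\in Y_n$, and we replace $Y_n$ by $\{j_n\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Part (ii) follows from Lemma \ref{Part} and Proposition \ref{Build} with $E_0=E$. The necessity in (i) is Proposition \ref{Nec}. For the sufficiency, adjoin infinitely many instantaneous states whose rows and columns vanish off the diagonal. The enlarged matrix still satisfies (N). It satisfies (S), as we see by taking $Y=\{j\}$ with $j$ a new state. So it is a $Q$-matrix by (ii).
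\end{proof}

\subsection{Some Consequences}
In the following classes, Theorem \ref{Main} and its proof give a complete answer. Part (ii) with one instantaneous state is the setting of \cite{CR}, and part (iii) with $S=\emptyset$ is Williams' theorem.

\begin{cor}\label{Classes}
Suppose $Q$ satisfies \eqref{E-DK} and $I\neq\emptyset$.
\begin{enumerate}
\item If $\sum_{c\in I\setminus\{b\}}q_{bc}=\infty$ for infinitely many $b$, then $Q$ is a $Q$-matrix if and only if \textup{(N)} holds.
\item The same is true if $I$ is finite and $\sum_{j\neq i}q_{ij}=q_i$ for all $i\in E$.
\item If $\sup_{j\in S}q_j<\infty$, then $Q$ is a $Q$-matrix if and only if \textup{(N)} and \textup{(S)} hold.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), we show that (N) implies (S). Given $J$, put $\kappa=\mu+\sum_{a\in J}\nu_a$ and choose $b\notin J$ as in the hypothesis. The numbers $\nu_b(\{c\})$, $c\in I\setminus\{b\}$, are finite and have infinite sum, while $\sum_c\nu_b(\{c\})\wedge\kappa(\{c\})<\infty$ by (N3). So $\inf_c\kappa(\{c\})=0$, and we may take $j=c$ and $Y=\{c\}$ in (S).

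For (ii), take $Z_a$ from Lemma \ref{Part}. Apply Proposition \ref{Wire} with $J=I$, $m=0$, $\sm=a$ on $\{a\}\cup(Z_a\setminus I)$, and $\sm=1$ elsewhere. The sum in \eqref{E-QW} is empty, and each $a\in I$ is instantaneous because its row has infinite sum.

For (iii), it remains to show that (S) is necessary. Here $\partial$ is null. Let $c\in F\subseteq I$ with $F$ finite. Then $\sup_{j\neq c}h^F_c(j)=1$, since otherwise \eqref{E-Diag} would bound $M^G_{cc}$ uniformly in $G$, contrary to $q_c=\infty$. The supremum is not attained, and $h^F_c(j)\leq q_j/(1+q_j)$ on $S$ by Lemma \ref{Sec}(v). So there are distinct $c_n\in I$ with $h^F_c(c_n)\to1$. In particular, $I$ is infinite. Given $J$, take $c\in I\setminus J$ and $F=J\cup\{c\}$. For $a\in J$ we have $h^F_a(c_n)\to0$, so $\nu_a(\{c_n\})\to0$ by \eqref{E-Int}. As $\mu(\{c_n\})\to0$, (S) follows.
\end{proof}

Dishonesty can create an obstruction which is not visible in the rows of $Q$.

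\begin{eg}
For each $n\in\N$, take two pure birth chains $L_n$ and $L_n'$, in which the $k$th state jumps to the next at rate $2^{n+k}$. Add instantaneous states $a$, $b$ and $c_n$, $n\in\N$. Let $c_n$ jump at rate $1$ to every state of $L_n\cup L_n'$. Let $a$ jump at rate $1$ to the first state of each $L_n$, and $b$ to the first state of each $L_n'$. Then \eqref{E-Wil}, (N1) and (N2) hold, and no state can be reached by jumps from both $a$ and $b$. However, the core of $c_n$ contains the explosions of both $L_n$ and $L_n'$. On the collapsed space, $\nu_a(\{c_n\})\wedge\nu_b(\{c_n\})\geq1/2$ for all $n$. So (N3) fails, and this matrix is not even a principal submatrix of a $Q$-matrix.
\end{eg}

\section{Dishonesty and the Marriage Problem}\label{S-Mar}
We now show that the gap between the two parts of Theorem \ref{Main} cannot be closed by a Borel condition. Fix a countably infinite set $E$, and give the space $[-\infty,\infty)^{E\times E}$ of matrices the product topology. A subset of a Polish space is \emph{analytic} if it is a projection of a Borel set. An analytic set is \emph{complete} if every analytic subset of $\N^\N$ is a continuous preimage of it. Complete analytic sets are not Borel, and the trees on $\N$ which have an infinite branch form such a set \cite[Theorem 27.1]{Ke}.

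\begin{thm}\label{NonBorel}
The $Q$-matrices of substochastic semigroups on $\ell^1(E)$ form a complete analytic set. So do the $Q$-matrices of stochastic semigroups.
\end{thm}

To prove this, we attach a matrix $Q_\Gamma$ to each relation $\Gamma\subseteq\N\times\N$. The state space does not depend on $\Gamma$ and has three parts. Off-diagonal rates which are not listed are zero, and all stable rows have sum zero.
\begin{itemize}
\item \emph{Instantaneous states} $o,c_1,c_2,\dots$. The state $o$ jumps at rate $1$ to each $c_n$ and to each of the states $(p,1)$ below. The rows of the $c_n$ vanish off the diagonal.
\item \emph{Ladders.} For $p,k\in\N$, the stable state $(p,k)$ jumps to $(p,k+1)$ at rate $2^{p+k}$.
\item \emph{Funnels.} There is a stable state $[n,p,w]$ for each $n\geq0$, $p\in\N$ and non-empty finite word $w$ over $\N$. For such $w$ and $k\in\N$, the state $[n,p,wk]$ jumps to $[n,p,w]$ at rate $k$. If $(n,p)\in\Gamma$, then $[n,p,k]$ jumps to each of $c_n$ and $(p,k)$ at rate $k/2$. Otherwise it jumps to $o$ at rate $k$.
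\end{itemize}
Informally, $c_n$ can be instantaneous only by making infinitely many short excursions down one of its funnels. Half of these explode along a ladder, so $c_n$ must have the mass lost on that ladder to itself.

\begin{prop}\label{Marr}
The following are equivalent.
\begin{enumerate}
\item There is an injection $\phi:\N\to\N$ with $(n,\phi(n))\in\Gamma$ for all $n$.
\item $Q_\Gamma$ is the $Q$-matrix of a stochastic semigroup.
\item $Q_\Gamma$ is the $Q$-matrix of a substochastic semigroup.
\end{enumerate}
\end{prop}

\begin{proof}
(i) $\Rightarrow$ (ii). Condition (N1) holds, since $\sum_p\Phi\One(p,1)\leq\sum_{p,k}2^{-p-k}$. Let $C_o=\{o\}$, and let $C_{c_n}$ consist of $c_n$ and the sequences which eventually stay on the ladder $\phi(n)$. These sets are disjoint, and we collapse them. Then $\nu_o(\{c_n\})\leq2$ and $\nu_{c_n}=0$. So Premise \ref{Prem} holds with $o$ listed first, $Z_o=Z\setminus\{o\}$ and $Z_{c_n}=\emptyset$.

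Let $E_0$ consist of the instantaneous states and the funnels. With $Y_k=\emptyset$, the sequence $([n,\phi(n),k])_k$ is a relay for $c_n$. Likewise, $([0,1,k])_k$ is a relay for $o$, and $([n,p,wk])_k$ is a relay for $[n,p,w]$. Hence Proposition \ref{Build} applies.

(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i). Fix a semigroup with $Q$-matrix $Q_\Gamma$. The stable rows have sum zero, so Lemma \ref{Sec}(v) gives
\begin{equation}\label{E-Eig}
(1+q_j)h^F_a(j)=\sum_{k\neq j}q_{jk}h^F_a(k),\qquad j\in S\setminus F.
\end{equation}
Fix $n$, and write $c=c_n$ and $h=h^{\{o,c\}}_c$. By \eqref{E-Eig}, $h(p,k+1)=(1+2^{-p-k})h(p,k)$. So $h(p,k)$ increases to a limit $h(p,\infty)\leq2h(p,1)$. Say that $c$ \emph{owns} $p$ if $h(p,\infty)=1$.

Let $F$ be any finite set containing $c$. By Lemma \ref{Sec}(i) and (ii), there is $\theta<1$ such that
\[h\leq h^{\{c\}}_c\leq h^F_c+\theta(1-h^F_c).\]
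So if $c$ owns $p$, then $h^F_c(p,k)\to1$ as $k\to\infty$. Taking $F=\{c_n,c_l\}$, we see that no ladder has two owners. It therefore suffices to show that $c_n$ owns some $p$ with $(n,p)\in\Gamma$. Suppose that it does not, and let $L$ be the set of states on the ladders owned by $c$.

We claim that there is $\delta>0$ such that
\begin{equation}\label{E-Gap}
h(j)\leq1-\delta\qquad\text{for all }j\notin L\cup\{c\}.
\end{equation}
Since $h\leq1-h_o^{\{o,c\}}$, \eqref{E-Ret} gives $\sum_lh(c_l)+\sum_ph(p,1)<\infty$. So $h(c_l)\to0$ and $h(p,\infty)\to0$. Hence there is $\delta\in(0,1/2)$ such that $h(c_l)\leq1-2\delta$ for all $l\neq n$, and $h(p,\infty)\leq1-2\delta$ for all $p$ not owned by $c$. As $h(o)=0$, only the funnels remain. By \eqref{E-Eig}, $h$ vanishes at $[l,p,w]$ if $(l,p)\notin\Gamma$, and is at most $\frac12(h(c_l)+h(p,\infty))$ there if $(l,p)\in\Gamma$. In the latter case, either $l\neq n$ or $p$ is not owned by $c$. This proves \eqref{E-Gap}.

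Now let $F\supseteq\{o,c\}$ be a finite set which meets each ladder in an initial segment. On $L\setminus F$ we have $h^F_c=h$, because along each ladder of $L$ both functions satisfy the same recurrence and tend to $1$. Together with \eqref{E-Gap}, this gives $1-h^F_c(j)\leq(1-h(j))/\delta$ for all $j\notin L\cap F$. Applying \eqref{E-Diag} to both $F$ and $\{o,c\}$, we obtain for every finite $G\supseteq F$
\[M^F_{cc}\leq\frac1\delta M^{\{o,c\}}_{cc}+\sum_{j\in L\cap F}\abs{M^G_{cj}}.\]
As $G\uparrow E$, the last sum tends to $\sum_{j\in L\cap F}q_{cj}=0$. Letting $F\uparrow E$ gives $1+q_c\leq M^{\{o,c\}}_{cc}/\delta<\infty$. This contradicts the fact that $c$ is instantaneous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NonBorel}]
Restricted to rational $\ld$, the conditions of Theorem \ref{HY} are Borel conditions on the pair $(Q,(r_{ij}(\ld)))$. They are still sufficient, because the resolvent identity makes $R(\ld)$ locally Lipschitz in norm, so that it extends to all $\ld>0$. Hence both sets are analytic.

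Enumerate the finite words over $\N$ as $s_1,s_2,\dots$, with $s_1$ the empty word. For a tree $\mathcal T$ on $\N$, let
\[\Gamma=\{(n,n):n\geq2\}\cup\{(n,p):s_p\in\mathcal T\text{ and }s_p\text{ extends }s_n\text{ by one letter}\}.\]
Each entry of $Q_\Gamma$ depends on whether at most one given word lies in $\mathcal T$. So the map $\mathcal T\mapsto Q_\Gamma$ is continuous.

If $\mathcal T$ has an infinite branch, let $\phi$ move each word on the branch to its successor and fix all other words. This is an injection as in Proposition \ref{Marr}(i). Conversely, let $\phi$ be such an injection. Then $p=\phi(1)$ labels a word of length one in $\mathcal T$. Injectivity forces $\phi(p)\neq p$, so $\phi(p)$ labels an extension of $s_p$ in $\mathcal T$. Repeating this argument produces an infinite branch.

By Proposition \ref{Marr}, the preimage of either set of $Q$-matrices is therefore the set of trees with an infinite branch. Hence both sets are complete analytic.
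\end{proof}

\end{document}
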